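\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}

\title{Directional error control for fallback and graphical testing procedures with correlated normal statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confirmatory trials often test several hypotheses with a graphical procedure, which passes the significance level of each rejected hypothesis to those that remain. When the tests are two-sided, a rejection is normally reported together with the sign of the estimated effect. The closure principle bounds the probability of rejecting a true hypothesis, but it does not cover a wrong sign. Whether stepwise procedures also control these directional errors under correlation is a question that dates to Shaffer (1980). We answer it for every graph in which each hypothesis has at most one successor, a class that includes the fallback, cyclic and simple successive procedures. The probability of any false rejection or wrong sign is at most $\alpha$ for every number of hypotheses, every correlation matrix and every $\alpha$, with known or pooled variance. With known variance, we prove the same bound for all graphs under one-factor correlation, and for all graphs on three hypotheses under arbitrary correlation. No critical value is changed. The proofs reveal part of the noise along a Brownian path and stop when a conditional mean reaches zero. Larger graphs that split their levels are not settled under general correlation.
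\end{abstract}

\section{Introduction}\label{sec:intro}

A clinical trial is rarely designed to show only that a treatment differs from its control. Regulators and clinicians need to know which of the two is better, and they usually ask this for several doses, endpoints or subgroups. For example, a trial of a new antihypertensive drug may compare two doses with an active control on blood pressure and on kidney function. Either dose could be better or worse on either endpoint, and the four test statistics are correlated through the shared control arm and through measurements on the same patients. A report that a dose protects the kidney when it in fact harms it is at least as serious as a conventional false positive. The relevant error rate is therefore the directional familywise error rate (FWER), the probability of rejecting a true null hypothesis or of attaching the wrong sign to a rejected one.

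Graphical procedures are a standard way to handle multiplicity in such trials \citep{bretz2009,burman2009}. The overall level is divided among the hypotheses, and a rejected hypothesis hands its share to others along prespecified edges. The fixed-sequence test, the fallback procedure \citep{wiens2003}, the successive procedures for primary and secondary endpoints \citep{maurer2011}, parallel gatekeeping \citep{dmitrienko2003} and the procedure of \citet{holm1979} all have this form. Each is a closed test built from weighted Bonferroni tests \citep{marcus1976,hommel2007}, and so controls the ordinary FWER under any dependence.

This guarantee does not extend automatically to signs. A hypothesis with a small positive effect can be rejected in the wrong direction, and it is also more likely than a true null hypothesis to be rejected and to release its level. The closure argument accounts for neither event. \citet{shaffer1980} showed that Holm's procedure can exceed its level for directional errors with independent Cauchy statistics. She also proved that it does not do so for independent statistics satisfying a total positivity condition, which includes the normal case. \citet{liu1997}, \citet{finner1999} and \citet{sarkar2004} extended this argument to step-up and closed procedures and to certain dependent models. \citet{westfall2013} reviewed the problem and examined correlated normal statistics numerically.

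Later work has mainly obtained directional control by changing the procedure or restricting the dependence. One can test both one-sided hypotheses for each parameter \citep{bauer1986}, at the price of recycling only the level of the rejected direction. \citet{guo2015} modified the critical values of stepwise procedures, and \citet{heller2024} developed simultaneous inference on signs by conditioning on the observed directions. The closest work to ours is that of \citet{grandhi2019} on the fixed-sequence test. They showed that it can fail under arbitrary dependence, gave geometrically decreasing levels that restore control, and proved control of the unmodified test under independence and under a positive dependence condition. To our knowledge, no published result covers the unmodified fallback or successive procedures under general normal correlation.

In this article, we prove directional control for unmodified graphical procedures at every level. We make two contributions. The first concerns graphs in which each hypothesis has at most one successor, for which we remove all conditions on the correlation matrix (Section~\ref{s:single}). The second concerns arbitrary graphs, which we treat under one-factor correlation and, for three hypotheses, under any correlation (Section~\ref{s:split}). Both rest on a conditioning argument given in Section~\ref{s:conditioning}. Section~\ref{sec:oc} shows that the bound is sharp and that normal marginal distributions alone are not enough. Section~\ref{sec:example} applies the results to a hypothetical two-dose trial, and Section~\ref{sec:discussion} describes the cases that we leave unresolved. All proofs are given in the Appendices.

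\section{Methods}\label{s:methods}

\subsection{Probability Model}\label{s:model}

Let $M=\{1,\dots,m\}$ index the hypotheses $H_j:\theta_j=0$. We observe standardized estimates
\begin{equation}\label{eq:model}
X=\theta+Z,\qquad Z\sim\mathcal N(0,\Sigma),\qquad \Sigma_{jj}\le 1\quad(j\in M).
\end{equation}
In applications $\Sigma$ is a correlation matrix, which need not be known. We allow smaller variances and singular matrices because they arise in the proofs.

The test statistics are $X_j/s$, where $s$ is a positive random variable independent of $X$. Known variance corresponds to $s\equiv1$, and a pooled variance estimate on $\nu$ degrees of freedom to $\nu s^2\sim\chi^2_\nu$. For $0<a<1$, define the two-sided critical value $c(a)>0$ by
\[
P\{|N|>s\,c(a)\}=a,
\]
where $N$ is standard normal and independent of $s$, and put $c(0)=\infty$. We write $\bar\Phi$ for the standard normal upper tail probability.

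\subsection{Weighted Bonferroni Framework}\label{s:framework}

Fix $0<\alpha<1$. A \emph{weighted Bonferroni procedure} is specified by levels $a_j(S)\ge0$, for $j\in S\subseteq M$, such that
\begin{equation}\label{eq:levels}
\sum_{j\in S}a_j(S)\le\alpha,\qquad a_j(S)\le a_j(S')\quad\text{whenever } j\in S'\subseteq S .
\end{equation}
Starting from $S=M$, the procedure removes from $S$ any index $j$ with
\begin{equation}\label{eq:remove}
|X_j|>s\,c\{a_j(S)\},
\end{equation}
and repeats this step until no index qualifies. We call a sequence of successive removals a \emph{run}. Hypothesis $H_j$ is rejected if $j$ occurs in some run, and $\theta_j$ is then declared to have the sign of $X_j$. By \eqref{eq:levels}, the order of removal does not affect the result \citep{hommel2007}. The directional FWER is
\[
e(\theta,\Sigma)=P\{\text{some rejected } H_j \text{ has } \theta_jX_j\le0\}.
\]

A \emph{graphical procedure} is given by initial levels $a_k\ge0$ with $\sum_ka_k\le\alpha$ and a substochastic transition matrix on $M$. Its levels are
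\begin{equation}\label{eq:graph}
a_j(S)=\sum_{k\in M}a_k\,P\{\text{the Markov chain started at $k$ first visits $S$ at $j$}\},
\end{equation}
where the starting point counts as a visit. These are the levels produced by the updating algorithm of \citet{bretz2009}, and they satisfy \eqref{eq:levels}.

Replacing $X_j$ by $-X_j$ whenever $\theta_j<0$ does not change the error event, and it preserves every class of covariance matrices considered below. In the arguments we may therefore assume that $\theta\ge0$ coordinatewise. We write $I(\theta)=\{j:\theta_j=0\}$ for the set of true hypotheses.

\subsection{Gradual Conditioning}\label{s:conditioning}

For independent statistics, the argument of \citet{shaffer1980} moves one effect at a time to zero or infinity. It relies on the error probability having no interior maximum in that effect, which can fail under correlation. We instead let the effects move at random. Part of the noise is revealed continuously, so that the conditional mean of $X$ is a Brownian motion. Revealing noise in this way is a familiar device, used for example in stochastic localization \citep{eldan2013}. Here we reveal only noise that is independent of the true null statistics, which therefore stay centered. We stop as soon as another conditional mean reaches zero, since that hypothesis can then be treated as true.

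\begin{lemma}[Gradual conditioning]\label{lem:reveal}
Consider any weighted Bonferroni procedure, and let $\theta\ge0$. Suppose that $Z=U+V$, where $U$ and $V$ are independent centered normal vectors with covariances $\Sigma_U$ and $\Sigma_V$, and that $V_i=0$ for all $i\in I(\theta)$. Let $\kappa$ be a number such that
\begin{enumerate}
\item[(i)] $e(\theta',\Sigma_U+t\Sigma_V)\le\kappa$ for all $t\in[0,1]$ and all $\theta'\ge0$ with $I(\theta')\supsetneq I(\theta)$;
\item[(ii)] $e(\theta',\Sigma_U)\le\kappa$ for all $\theta'\ge0$ with $I(\theta')=I(\theta)$.
\end{enumerate}
Then $e(\theta,\Sigma)\le\kappa$.
\end{lemma}

The proof is in Appendix~\ref{app:reveal}. Condition (i) involves fewer nonzero effects and will follow by induction. The work lies in choosing $U$ so that (ii) can be checked.

\subsubsection{Single-Successor Case}\label{s:single}

We call a graph \emph{single-successor} if each $k\in M$ passes its whole level to one successor $h(k)\in M$, or to no hypothesis, which we write as $h(k)=\partial$. Several hypotheses may have the same successor, and cycles are allowed. Let $f_S(k)$ be the first element of $S$ in the sequence $k,h(k),h(h(k)),\dots$, with $f_S(k)=\partial$ if there is none. Then \eqref{eq:graph} becomes
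\begin{equation}\label{eq:single}
a_j(S)=\sum_{k:\,f_S(k)=j}a_k .
\end{equation}
Table~\ref{tab:procedures} lists some members of this class.

\begin{proposition}[Directional control under arbitrary correlation]\label{prop:single}
For every single-successor graph, every distribution of $s$, every $\theta\in\mathbb R^m$ and every $\Sigma$ as in \eqref{eq:model},
\[
e(\theta,\Sigma)\le\sum_{k\in M}a_k\le\alpha .
\]
\end{proposition}

The proof is in Appendix~\ref{app:single}. Until the first error occurs, no level passes through a true hypothesis. The graph therefore separates into parts that each contain at most one true hypothesis, and the parts can be bounded one at a time. Within a part, we reveal all of the noise except the null statistic. If a conditional mean reaches zero, the argument is repeated with one more true hypothesis. If none does, every error forces a single standard normal variable beyond the critical value for the total level of that part.

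\subsubsection{Graphs That Split Their Levels}\label{s:split}

When a hypothesis divides its level among several successors, the graph no longer separates in this way. Lemma~\ref{lem:reveal} still applies if the noise that remains in the false hypotheses is one-dimensional. The next two results hold for all levels satisfying \eqref{eq:levels}, whether or not they come from a graph.

\begin{proposition}[Directional control under one-factor correlation]\label{prop:factor}
Let $s\equiv1$, and suppose that $\Sigma$ in \eqref{eq:model} has the form $\lambda\lambda^\top+D$, where $\lambda\in\mathbb R^m$ and $D$ is diagonal with nonnegative entries. Then every weighted Bonferroni procedure satisfies $e(\theta,\Sigma)\le\alpha$ for all $\theta\in\mathbb R^m$.
\end{proposition}

The loadings $\lambda_j$ may have any signs and any magnitudes up to one. The result covers comparisons of several arms with a common control under any allocation. It also covers disjoint subgroups whose estimates share a single additive error, such as the error in a common external control mean.

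\begin{proposition}[Directional control for three hypotheses]\label{prop:three}
Let $s\equiv1$ and $m\le3$. Then every weighted Bonferroni procedure satisfies $e(\theta,\Sigma)\le\alpha$ for all $\theta\in\mathbb R^m$ and all $\Sigma$ as in \eqref{eq:model}.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:split}.

\begin{table}[htbp]
\centering
\small
\caption{Procedures for which the directional FWER is at most $\alpha$, for every $0<\alpha<1$. Initial levels are arbitrary unless stated.}
\label{tab:procedures}
\begin{tabular}{lllll}
\toprule
\textbf{Procedure} & \textbf{Graph} & \textbf{Correlation} & \textbf{Variance} & \textbf{Result}\\
\midrule
Fallback & $1\to2\to\dots\to m$ & Any & Known or pooled & Prop.~\ref{prop:single}\\
Fixed sequence & Fallback with $a_1=\alpha$ & Any & Known or pooled & Prop.~\ref{prop:single}\\
Cyclic fallback & $1\to\dots\to m\to1$ & Any & Known or pooled & Prop.~\ref{prop:single}\\
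Simple successive & $1\to3\to2\to4\to1$ & Any & Known or pooled & Prop.~\ref{prop:single}\\
Merging chains & One successor each & Any & Known or pooled & Prop.~\ref{prop:single}\\
Weighted Bonferroni & Any & One factor & Known & Prop.~\ref{prop:factor}\\
Weighted Bonferroni & Any, $m\le3$ & Any & Known & Prop.~\ref{prop:three}\\
\bottomrule
\end{tabular}
\end{table}

\section{Operating Characteristics}\label{sec:oc}

We use exact calculations with $s\equiv1$ to examine the sharpness of the bound and the role of joint normality. Write $c=c(\alpha)$.

The bound cannot be lowered. For a fallback procedure with $\sum_ka_k=\alpha$, let $\theta_m=0$ and let the other effects tend to infinity. Then $H_m$ is eventually tested at level $\alpha$, and $e(\theta,\Sigma)\to\alpha$. The bound is approached even when no hypothesis is true. For the fixed-sequence test with $m=2$, $\theta_1=\theta_2=\mu>0$ and correlation $-1$, the directional FWER is $2\bar\Phi(c+\mu)$, which tends to $\alpha$ as $\mu\downarrow0$.

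Next consider the same test with $\theta_1=\mu>0$ and $\theta_2=0$. An error occurs if $X_1<-c$, or if $X_1>c$ and $|X_2|>c$. Under independence and under correlation one, the error probabilities are respectively
\[
\bar\Phi(c+\mu)+\alpha\,\bar\Phi(c-\mu)
\qquad\text{and}\qquad
\bar\Phi(c+\mu)+\bar\Phi(c)+\{\bar\Phi(c)-\bar\Phi(\mu-c)\}_+ .
\]
For comparison, let $X_2$ be $\Phi^{-1}[\{1+\Phi(Z_1)\}/2]$ multiplied by an independent symmetric random sign. Both statistics are then marginally normal with unit variance, but they are not jointly normal. The error probability is
\[
\bar\Phi(c+\mu)+\min\{\alpha,\bar\Phi(c-\mu)\}.
\]

Table~\ref{tab:oc} evaluates these expressions. The last one exceeds $\alpha$, in line with the failure under arbitrary dependence found by \citet{grandhi2019}. Unlike the ordinary FWER, the directional FWER thus cannot be bounded by $\alpha$ from the marginal distributions alone. The table also shows that the less favorable of the two normal correlations changes with the effect size.

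\begin{table}[htbp]
\centering
\caption{Directional FWER of the fixed-sequence test with $m=2$, $\theta=(\mu,0)$ and $\alpha=0.05$.}
\label{tab:oc}
\begin{tabular}{lccc}
\toprule
$\mu$ & \textbf{Independent} & \textbf{Correlation one} & \textbf{Normal marginals only}\\
\midrule
0.315 & 0.014 & 0.036 & 0.061\\
1 & 0.010 & 0.027 & 0.052\\
2 & 0.026 & 0.025 & 0.050\\
4 & 0.049 & 0.029 & 0.050\\
\bottomrule
\end{tabular}
\end{table}

\section{Two-Dose Trial with Primary and Secondary Endpoints}\label{sec:example}

We return to the hypothetical antihypertensive trial of Section~\ref{sec:intro}. Let $H_1$ and $H_2$ concern blood pressure at the low and high doses, and let $H_3$ and $H_4$ concern kidney function at the same doses. Positive values favor the new drug, and the standard errors are treated as known. The protocol specifies the successive graph $1\to3\to2\to4\to1$ with two-sided initial levels $(0.025,0.025,0,0)$. The correlation between endpoints is unknown, and the four statistics need not follow a one-factor model.

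Suppose that the observed statistics are $(2.45,-2.05,2.30,-1.20)$. The critical value at level $0.025$ is $2.241$, so $H_1$ is rejected and then $H_3$ is rejected. The level of $H_2$ rises to $0.05$, with critical value $1.960$, and $H_2$ is rejected in the negative direction. Hypothesis $H_4$ is retained. The trial concludes that the low dose is superior on both endpoints and that the high dose is inferior on blood pressure. By Proposition~\ref{prop:single}, this procedure makes any false or wrongly signed claim with probability at most $0.05$, whatever the correlations.

Without that result, directional control could be secured by applying a graph to the eight one-sided hypotheses, with each level shared equally between the two directions. Rejecting $H_1$ would then release only $0.0125$, and the critical value for $H_3$ would be $2.498$. Testing would stop after the first of the three conclusions.

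\section{Discussion}\label{sec:discussion}

We have shown that signs may be attached to the rejections of any single-successor graphical procedure at no cost in level, for jointly normal estimates with any correlation matrix. With known variance, the same holds for all weighted Bonferroni procedures under one-factor correlation or with at most three hypotheses. The results are exact in finite samples and apply to the procedures as they are already used.

The argument differs from the total positivity approach in that it does not require the error probability to be unimodal in any effect. It also needs no positive dependence. Joint normality enters through the ability to remove part of the noise without moving the means of the true null statistics.

The results have three limitations. First, we have not settled the general problem: graphs on four or more hypotheses that split their levels are covered only under one-factor correlation. For such graphs, Lemma~\ref{lem:reveal} reduces the question to statistics that are affine functions of the true null statistics, but we have no bound for that case in general. Second, Proposition~\ref{prop:single} allows one pooled variance estimate and not a separate estimate for each endpoint, while Propositions~\ref{prop:factor} and~\ref{prop:three} assume known variance. Third, we consider a single analysis. With interim analyses each true hypothesis contributes several statistics, and the one-dimensional step of the proof is no longer available.

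Natural next steps are to treat general splitting graphs and to allow local tests that use a known correlation matrix. For the fallback, cyclic and simple successive procedures under model \eqref{eq:model}, no further adjustment is needed to report the direction of each significant effect.

\appendix

\section{Proof of Lemma~\ref{lem:reveal}}\label{app:reveal}

For $I\subseteq M$, let $\cE_I$ be the event that some run contains an index $j$ with $j\in I$ or $X_j<0$. A rejected hypothesis has $X_j\ne0$, so for $\theta\ge0$ we have $e(\theta,\Sigma)=P(\cE_{I(\theta)})$. We use two facts that follow directly from the definition.
\begin{enumerate}
\item[(F1)] If $I\subseteq I'$, then $\cE_I\subseteq\cE_{I'}$.
\item[(F2)] On $\cE_I$ there is a run whose last index, and no earlier one, lies in $I$ or has $X_j<0$. We call it an \emph{error run}. Every set $S$ from which an error run removes an index contains $I$.
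\end{enumerate}

Put $I=I(\theta)$. Let $B(t)$, $0\le t\le1$, be a Brownian motion with covariance $t\Sigma_V$, independent of $(U,s)$, and let $(\mathcal F_t)$ be its filtration. We may take $X=\theta+U+B(1)$. Define
\[
\tau=\min\bigl[1,\ \inf\{t:\theta_j+B_j(t)=0\text{ for some }j\notin I\}\bigr],\qquad \theta'=\theta+B(\tau).
\]
The paths are continuous and $B_i\equiv0$ for $i\in I$. Hence $\theta'\ge0$ and $I(\theta')\supseteq I$. By the strong Markov property, conditionally on $\mathcal F_\tau$ the vector $X$ is normal with mean $\theta'$ and covariance $\Sigma_U+(1-\tau)\Sigma_V$, and it is independent of $s$. By (F1),
\[
P(\cE_I\mid\mathcal F_\tau)\le P(\cE_{I(\theta')}\mid\mathcal F_\tau)=e\{\theta',\Sigma_U+(1-\tau)\Sigma_V\}.
\]
If $I(\theta')\supsetneq I$, the right side is at most $\kappa$ by (i). Otherwise $\tau=1$, and it is at most $\kappa$ by (ii). Taking expectations completes the proof. \qed

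\section{Proof of Proposition~\ref{prop:single}}\label{app:single}

We first treat the case of at most one true hypothesis. This step does not use the form of the graph.

\begin{lemma}\label{lem:one}
Consider a weighted Bonferroni procedure whose levels are all at most $a$, where $0\le a<1$. Let $\theta\ge0$ with $|I(\theta)|\le1$. Suppose that $e(\theta',\Sigma')\le a$ for all $\theta'\ge0$ with $I(\theta')\supsetneq I(\theta)$ and all $\Sigma'$ as in \eqref{eq:model}. Then $e(\theta,\Sigma)\le a$ for all $\Sigma$ as in \eqref{eq:model}.
\end{lemma}

\begin{proof}
If $I(\theta)=\{i\}$ and $\Sigma_{ii}>0$, put $N=Z_i/\Sigma_{ii}^{1/2}$. Otherwise let $N$ be a standard normal variable independent of $(Z,s)$. Put
\[
\rho_j=\operatorname{Cov}(Z_j,N),\qquad U=\rho N,\qquad V=Z-U.
\]
Then $|\rho_j|\le1$, the vectors $U$ and $V$ are independent, and $V$ vanishes on $I(\theta)$. For $t\in[0,1]$, the diagonal of $\Sigma_U+t\Sigma_V$ is at most that of $\Sigma$. Thus condition (i) of Lemma~\ref{lem:reveal} holds with $\kappa=a$.

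For condition (ii), let $X=\theta'+\rho N$ with $\theta'\ge0$ and $I(\theta')=I(\theta)$. The last index $j$ of an error run satisfies $|X_j|>s\,c(a)$, because every level is at most $a$. Also, either $\theta'_j=0$ or $X_j<0<\theta'_j$. In both cases $|X_j|\le|\rho_jN|\le|N|$. An error therefore implies $|N|>s\,c(a)$, and this event has probability $a$.
\end{proof}

We now prove that $e(\theta,\Sigma)\le a:=\sum_ka_k$ for all single-successor graphs with $a<1$. We use induction on $m$ and, for fixed $m$, on the number of nonzero coordinates of $\theta\ge0$. Each step is proved for all $\Sigma$ as in \eqref{eq:model} at once. Put $I=I(\theta)$.

If $|I|\le1$, the claim follows from Lemma~\ref{lem:one}. Its hypothesis is the inner induction hypothesis, and is vacuous when $I=M$. This covers $m=1$.

Suppose that $|I|\ge2$. Partition $M$ into the classes
\[
C_i=\{k:f_I(k)=i\}\quad(i\in I),\qquad C_\partial=\{k:f_I(k)=\partial\},
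\]
omitting $C_\partial$ if it is empty. Since $C_i\cap I=\{i\}$ and $C_\partial\cap I=\emptyset$, every class is a proper subset of $M$. If $k\in C_i\setminus\{i\}$, then $h(k)\in C_i$. If $k\in C_\partial$, then $h(k)\in C_\partial\cup\{\partial\}$. Hence each class $C$ carries a single-successor graph, obtained by keeping its initial levels and successors, except that the successor of $i$ in $C_i$ is changed to $\partial$. Denote the levels of this graph by $a^C_j(\cdot)$.

Let $S\supseteq I$ and $k\in C$. The sequence $k,h(k),\dots$ stays in $C$ up to and including its first visit to $I$, or for as long as it continues if there is no such visit. Its first visit to $S$ comes no later than its first visit to $I$. So $f_S(k)$ lies in $C\cup\{\partial\}$ and is the same in the full graph as in the graph on $C$. By \eqref{eq:single},
\begin{equation}\label{eq:local}
a_j(S)=a_j^C(S\cap C)\qquad(S\supseteq I,\ j\in S\cap C).
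\end{equation}

Take an error run, and let $C$ be the class of its last index. Delete from the run all indices outside $C$. By (F2) and \eqref{eq:local}, what remains is an error run for the procedure on $C$ applied to $(X_j)_{j\in C}$. Thus $\cE_I$ is contained in the union, over the classes, of the error events of these smaller procedures. By the outer induction hypothesis,
\[
e(\theta,\Sigma)\le\sum_{C}\sum_{k\in C}a_k=a. \qquad\qed
\]

\section{Proofs of Propositions~\ref{prop:factor} and~\ref{prop:three}}\label{app:split}

Throughout this appendix $s\equiv1$, so that $2\bar\Phi\{c(a)\}=a$. We begin with an inequality for two variables. The monotonicity used in its proof is the one underlying the inequality of \citet{sidak1967}.

\begin{lemma}\label{lem:pair}
Let $(Y,\xi)$ be centered and jointly normal with unit variances. Let $0<\delta<1$, $d>0$ and $b\ge d+c(\delta)$. Suppose that $0<u\le v\le\infty$ and $P(u<|Y|\le v)=\pi\delta$ for some $\pi\in[0,1]$. Then
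\[
P(|Y|>v,\ |\xi|>b)+P(u<|Y|\le v,\ |\xi|\ge d)\ \ge\ \pi\,P(|\xi|>b).
\]
\end{lemma}

\begin{proof}
We may assume $\pi>0$. The probability that a normal variable with fixed variance lies in an interval centered at zero is an even function of its mean, and is nonincreasing in the absolute value of the mean. This remains true when the variance is zero. Consequently $P(|\xi|\ge d\mid|Y|=y)$ is nondecreasing in $y$, and $P(|Y|\le v\mid|\xi|=x)$ is nonincreasing in $x$.

The first property gives
\[
P(|\xi|\ge d\mid u<|Y|\le v)\ \ge\ P(|\xi|\ge d\mid|Y|\le v)\ \ge\ P(|\xi|\ge d,\ |Y|\le v),
\]
and therefore
\begin{equation}\label{eq:shell}
P(u<|Y|\le v,\ |\xi|\ge d)\ \ge\ \pi\delta\,P(|Y|\le v,\ |\xi|\ge d).
\end{equation}
The second property gives
\[
P(|Y|\le v,\ |\xi|>b)\ \le\ \frac{\bar\Phi(b)}{\bar\Phi(d)}\,P(|Y|\le v,\ |\xi|\ge d).
\]
Since $\bar\Phi$ is decreasing and log-concave,
\[
\frac{\bar\Phi(b)}{\bar\Phi(d)}\le\frac{\bar\Phi\{d+c(\delta)\}}{\bar\Phi(d)}\le\frac{\bar\Phi\{c(\delta)\}}{\bar\Phi(0)}=\delta .
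\]
The right side of \eqref{eq:shell} is therefore at least $\pi P(|Y|\le v,\ |\xi|>b)$. Adding $P(|Y|>v,\ |\xi|>b)$ and using $\pi\le1$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $I\subseteq M$. Suppose that $\xi$ and $(X_i)_{i\in I}$ are centered and jointly normal, with $\operatorname{Var}\xi=1$ and $\operatorname{Var}X_i\le1$. Suppose also that
\[
X_j=\theta_j+\lambda_j\xi,\qquad \theta_j>0,\qquad |\lambda_j|\le1\qquad(j\notin I).
\]
Then $P(\cE_I)\le\alpha$ for every weighted Bonferroni procedure.
\end{lemma}

\begin{proof}
Increasing $|X_i|$ for $i\in I$ can only enlarge $\cE_I$. We may therefore rescale each such $X_i$ to have unit variance, replacing it by an independent standard normal variable if its variance is zero. We show that $P(\cE_I,\ \xi<0)\le\alpha/2$. The same argument with $(\xi,\lambda)$ replaced by $(-\xi,-\lambda)$ then handles $\xi>0$.

\medskip\noindent\emph{Step 1: locating the errors.}
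For $j\notin I$, put $\delta_j=a_j(I\cup\{j\})$. By (F2) and \eqref{eq:levels}, an error run can remove $j\notin I$ only if $|X_j|>c(\delta_j)$, and it can remove $i\in I$ only if $|X_i|>c\{a_i(I)\}$. Let
\[
L=\{j\notin I:\lambda_j>0,\ \delta_j>0\},\qquad b_j=\frac{\theta_j+c(\delta_j)}{\lambda_j}\quad(j\in L).
\]
If $\xi<0$ and an error run ends at $j\notin I$, then $X_j<-c(\delta_j)$, so $j\in L$ and $\xi<-b_j$. If $L$ is empty, the symmetry of the centered normal law gives
\[
P(\cE_I,\ \xi<0)\le\sum_{i\in I}P\bigl[|X_i|>c\{a_i(I)\},\ \xi<0\bigr]=\tfrac12\sum_{i\in I}a_i(I)\le\alpha/2 .
\]

Otherwise choose $l\in L$ with the smallest $b_l$, and put
\[
\delta=\delta_l,\qquad b=b_l,\qquad d=\frac{\theta_l-c(\delta)}{\lambda_l}.
\]
As $0<\lambda_l\le1$, we have $b\ge c(\delta)$ and $b\ge d+2c(\delta)$. In particular $P(|\xi|>b)\le\delta$. On the event $-b\le\xi<0$, every error run ends at some $i\in I$. If $I$ is empty, the required bound follows from $\bar\Phi(b)\le\delta/2\le\alpha/2$, so assume that it is not. If in addition $\xi\le-d$, then $|X_l|\le c(\delta)$, so the run does not contain $l$. Its last index must then satisfy $|X_i|>c\{a_i(I\cup\{l\})\}$.

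\medskip\noindent\emph{Step 2: a union bound.}
By \eqref{eq:levels}, we have $a_i(I\cup\{l\})\le a_i(I)$ for $i\in I$, with $\sum_{i\in I}a_i(I)\le\alpha$ and $\sum_{i\in I}a_i(I\cup\{l\})\le\alpha-\delta$. We can therefore choose $\alpha_i$ and $\beta_i$ such that
\[
a_i(I)\le\alpha_i,\qquad a_i(I\cup\{l\})\le\beta_i\le\alpha_i,\qquad \sum_{i\in I}\alpha_i=\alpha,\qquad \sum_{i\in I}\beta_i=\alpha-\delta .
\]
Put $u_i=c(\alpha_i)\le v_i=c(\beta_i)$. Step 1 and the symmetry of the centered normal law give
\begin{equation}\label{eq:union}
2P(\cE_I,\ \xi<0)\le P(|\xi|>b)+\sum_{i\in I}\Bigl\{P(|X_i|>v_i,\ |\xi|\le b)+P(u_i<|X_i|\le v_i,\ |\xi|<d)\Bigr\}.
\end{equation}

\medskip\noindent\emph{Step 3: bounding the sum.}
If $d\le0$, the last probability in each bracket is zero. The right side of \eqref{eq:union} is then at most $\delta+\sum_i\beta_i=\alpha$.

If $d>0$, put $\pi_i=(\alpha_i-\beta_i)/\delta$, so that $\pi_i\ge0$ and $\sum_i\pi_i=1$. The $i$th bracket equals
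\[
\alpha_i-P(|X_i|>v_i,\ |\xi|>b)-P(u_i<|X_i|\le v_i,\ |\xi|\ge d).
\]
By Lemma~\ref{lem:pair}, this is at most $\alpha_i-\pi_iP(|\xi|>b)$. Summing over $i$ shows that the right side of \eqref{eq:union} is again at most $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
We use induction on the number of nonzero coordinates of $\theta\ge0$, for all one-factor matrices satisfying \eqref{eq:model} at once. Write $Z_j=\lambda_j\xi+D_{jj}^{1/2}\varepsilon_j$, where $\xi,\varepsilon_1,\dots,\varepsilon_m$ are independent standard normal variables, and note that $|\lambda_j|\le1$. Let $V_j=D_{jj}^{1/2}\varepsilon_j$ for $j\notin I(\theta)$, let $V_j=0$ otherwise, and put $U=Z-V$.

For $t\in[0,1]$, the matrix $\Sigma_U+t\Sigma_V$ is again of one-factor form, with diagonal at most one. Condition (i) of Lemma~\ref{lem:reveal} with $\kappa=\alpha$ therefore holds by the induction hypothesis, and it is vacuous when $\theta=0$. Condition (ii) is Lemma~\ref{lem:rank}, because $U_j=\lambda_j\xi$ for $j\notin I(\theta)$.
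\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We again use induction on the number of nonzero coordinates of $\theta\ge0$. If $|I(\theta)|\le1$, apply Lemma~\ref{lem:one} with $a=\alpha$. If $|I(\theta)|\ge2$, at most one index $j$ lies outside $I(\theta)$. If there is such an index and $\Sigma_{jj}>0$, put $\lambda_j=\Sigma_{jj}^{1/2}$ and $\xi=Z_j/\lambda_j$. Otherwise take $\xi$ standard normal and independent of $Z$, with zero loading. Lemma~\ref{lem:rank} then gives the result.
\end{proof}

\end{document}
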